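\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short construction of robust exponential attractors\\
for the modified phase-field crystal equation}
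\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Grasselli and Wu on exponential attractors for the modified phase-field crystal equation with relaxation time $\beta\geq0$. The attractors we obtain are H\"older continuous in $\beta$ with exponent $1/2$, in place of $1/6$. The energy estimates all come from one scalar identity, and the attractors are built from Hausdorff limits of finite sets interpolated in $\beta$. No existence or perturbation theorem for attractors is quoted.
\end{abstract}

\section{Introduction}

This note concerns the modified phase-field crystal (MPFC) equation
\begin{equation}\label{mpfc}
\beta\phi_{tt}+\phi_t=\Delta[\Delta^2\phi+2\Delta\phi+f(\phi)],
\qquad f(s)=s^3+(1-\epsilon)s,
\end{equation}
on $Q=(0,1)^n$, $n\leq3$, with periodic boundary conditions and initial data
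\begin{equation}\label{data}
\phi(0)=\phi_0,\qquad \phi_t(0)=\phi_1 .
\end{equation}
Here $\epsilon\in\mathbb{R}$ is fixed and $\beta\geq0$ is a relaxation time. When $\beta=0$ the second condition in \eqref{data} is dropped, and \eqref{mpfc} becomes the phase-field crystal equation \cite{EKHG}, a parabolic model for the atomic density of a crystal. The inertial term was added in \cite{SHP} to describe fast elastic relaxation. It destroys parabolic smoothing, so the limit $\beta\to0$ is singular.

Grasselli and Wu established well-posedness and the existence of an exponential attractor for fixed $\beta>0$ in \cite{GW1}. The main theorem of their second paper \cite{GW2} provides a family of exponential attractors with uniform bounds which is H\"older continuous in $\beta\in[0,\beta_0]$ with exponent $1/6$. The argument follows the scheme of Miranville, Pata and Zelik \cite{MPZ}. It uses separate energy estimates in four spaces, two decompositions of the dynamics, and an interpolation between two different comparisons of solutions. It ends with an appeal to the abstract theory of \cite{EMZ,EMZ05}. We are not aware of a later simplification.

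Our aim is a shorter proof, which also gives the exponent $1/2$. It rests on three observations. First, one estimate for the linear equation yields regularity, a smooth attracting set, continuous dependence and the smoothing property, for all $\beta\geq0$ at once. Second, after an explicit initial layer is subtracted, any two values of $\beta$ can be compared in a single step.

The third observation concerns the attractor itself. The usual construction takes the closure of the forward orbits of a sequence of finite nets. Since orbits with nearby parameters may separate exponentially, the resulting perturbation theorems bound the distance between attractors only by some power $\theta\in(0,1)$ of the distance between the maps (see \cite{EMZ05,EY,Z}). The power depends on the system, so these theorems do not supply a prescribed exponent. We follow no orbits. Instead we refine finite sets having a small neighborhood that is mapped into itself, interpolate them in $\beta$, and pass to the limit. The limit is automatically positively invariant, and no exponent is lost (Proposition~\ref{abstract}).

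Several ingredients are borrowed. The rescaling of the velocity comes from \cite{MPZ}, and the energy multiplier and the comparison of solutions through a bound on the second time derivative are as in \cite{GW1,GW2}. Subtracting an initial layer is a classical device of singular perturbation theory. Coverings are obtained from the smoothing property as in \cite{EMZ} (see \cite{CS} for a survey), the passage to continuous time is that of \cite{EFNT}, and the transitivity of exponential attraction is due to \cite{FGMZ}. Nets that depend on a parameter through convex interpolation were used by Shirikyan and Zelik \cite{SZ}. We have not found the construction of Proposition~\ref{abstract} in the literature. Whatever we use from these works is proved below.

Section~\ref{prel} fixes the notation and states the theorem. The two basic estimates are derived in Section~\ref{est} and applied to the semigroups in Section~\ref{dyn}. The attractors are constructed in Section~\ref{rob}.

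\section{Preliminaries and main result}\label{prel}

\subsection{Notation and functional spaces}

Let $\{e_k\}_{k\geq0}$ be a real orthonormal basis of $L^2(Q)$ made of periodic eigenfunctions of $-\Delta$, with $e_0=1$. For $k\geq1$ let $\lambda_k\geq4\pi^2$ be the eigenvalue of $e_k$, and put $\lambda_0=1$. We write $\av{u}$ for the mean of $u$, and we norm the periodic Sobolev space $H^s$ by
\[
\|u\|_s^2=\sum_{k\geq0}\lambda_k^s\,(u,e_k)^2 .
\]
These norms are equivalent to the ones in \cite{GW2}. For integers $j\geq0$ set
\[
\XX_j^\beta=H^{j+2}\times H^{j-1},\qquad
\|(u,v)\|_{\XX_j^\beta}^2=\|u\|_{j+2}^2+\beta\|v\|_{j-1}^2,
\]
where the second factor is replaced by $\{0\}$ if $\beta=0$. The space $\XX_j^1$ is denoted by $\HH_j$ and its norm by $|\cdot|_j$. The map $J_\beta(u,v)=(u,\sqrt\beta\,v)$ is an isometry of $\XX_j^\beta$ into $\HH_j$.

We write $\dist(U,V)=\sup_{u\in U}\inf_{v\in V}\|u-v\|$, and $\dist^{\rm sym}(U,V)$ for the larger of $\dist(U,V)$ and $\dist(V,U)$. The fractal (upper box-counting) dimension is denoted by $\dim$. A subscript indicates the space when needed.

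Fix $\beta_0,M,M'>0$. Throughout, $\beta\in[0,\beta_0]$. The constants $C,\kappa>0$ and the nondecreasing function $\cQ$ may change from line to line. They depend only on $n,\epsilon,\beta_0,M,M'$ and the Sobolev index, and never on $\beta$.

\subsection{Main result}

Let $S_\beta(t)$ be the semigroup of energy solutions of \eqref{mpfc}--\eqref{data} (see Section~\ref{wp}) on the phase space
\[
\mathcal{X}_0^{M,M'}=\{(u,v)\in\XX_0^\beta:\ |\beta\av v+\av u|\leq M,\ |\av v|\leq M'\}.
\]

\begin{theorem}\label{main}
There are nonempty compact sets $\cM_\beta\subset\mathcal{X}_0^{M,M'}$, $\beta\in[0,\beta_0]$, with the following properties.

(P1) $S_\beta(t)\cM_\beta\subset\cM_\beta$ for $t\geq0$, and $\|u\|_5+\|v\|_2\leq C$ for $(u,v)\in\cM_\beta$. In particular, $\cM_\beta$ is bounded in $\XX_3^\beta$ and in $\XX_0^{\beta_0}$, uniformly in $\beta$.

(P2) For each $R>0$ there are $K_R,\gamma_R>0$, independent of $\beta$, such that every $B\subset\mathcal{X}_0^{M,M'}$ bounded by $R$ in $\XX_0^\beta$ satisfies
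\[
\dist_{\XX_0^\beta}(S_\beta(t)B,\cM_\beta)\leq K_Re^{-\gamma_Rt},\qquad t\geq0 .
\]

(P3) $\dim_{\XX_0^\beta}\cM_\beta\leq C$.

(P4) For $0\leq\beta_2<\beta_1\leq\beta_0$,
\[
\dist^{\rm sym}_{\XX_0^{\beta_1}}(\cM_{\beta_1},\cM_{\beta_2})\leq C(\beta_1-\beta_2)^{1/2}.
\]
\end{theorem}

\begin{remark}
Since $(\beta_1-\beta_2)^{1/2}\leq\beta_0^{1/3}(\beta_1-\beta_2)^{1/6}$, Theorem~\ref{main} contains \cite[Theorem~2.1]{GW2}.
\end{remark}

\section{\textit{A priori} dissipative estimates}\label{est}

Put $Au=-\Delta^3u-2\Delta^2u+\av u$ and $\cN(u)=\Delta f(u)+\av u$. Then \eqref{mpfc} reads
\begin{equation}\label{eq}
\beta\phi_{tt}+\phi_t+A\phi=\cN(\phi).
\end{equation}
We have $Ae_k=a_ke_k$, where $a_0=1$ and $a_k=\lambda_k^3-2\lambda_k^2$ for $k\geq1$. Thus $a_k\geq1$ and $\frac12\lambda_k^3\leq a_k\leq\lambda_k^3$. Since $H^s$ is an algebra for $s\geq2$, and $\cN(0)=0$,
\begin{equation}\label{N}
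\begin{aligned}
\|\cN(u)-\cN(v)\|_{s-2}&\leq\cQ(\|u\|_s+\|v\|_s)\|u-v\|_s,\\
\|\cN(u)\|_{s-2}&\leq\cQ(\|u\|_s),
\end{aligned}
\qquad s\geq2 .
\end{equation}

We work with the rescaled state $[\phi]=(\phi,\sqrt\beta\,\phi_t)$. We say that $\phi$ \emph{starts from} $z=(u,w)\in\HH_0$ if $\phi(0)=u$ and, when $\beta>0$, $\sqrt\beta\,\phi_t(0)=w$. For $\beta=0$ the component $w$ is ignored.

\begin{lemma}\label{linear}
Let $j\geq0$, $z\in\HH_j$ and $g\in L^2(0,\tau;H^{j-1})$. The equation
\begin{equation}\label{lin}
\beta\psi_{tt}+\psi_t+A\psi=g
\end{equation}
has a unique solution starting from $z$. It satisfies $[\psi]\in C([0,\tau];\HH_j)$, $\psi_t\in L^2(0,\tau;H^{j-1})$ and
\begin{equation}\label{linest}
|[\psi](t)|_j^2\leq Ce^{-\kappa t}|z|_j^2+C\int_0^te^{-\kappa(t-s)}\|g(s)\|_{j-1}^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The coefficient $y=(\psi,e_k)$ is determined by $\beta y''+y'+a_ky=g_k$, where $g_k=(g,e_k)$. Let $\eta=\min\{1,1/(2\beta_0)\}$. Multiplication by $y'+\eta y$ gives
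\begin{equation}\label{id}
\cY_k'+\cD_k=g_k(y'+\eta y),
\end{equation}
where
\[
\cY_k=\tfrac12(\beta y'^2+a_ky^2)+\eta\beta yy'+\tfrac\eta2y^2,\qquad
\cD_k=(1-\eta\beta)y'^2+\eta a_ky^2 .
\]
As $\eta\beta\leq\frac12$, we have $|\eta\beta yy'|\leq\frac\beta4y'^2+\frac\eta2y^2$. Hence
\begin{equation}\label{equiv}
\tfrac14(\beta y'^2+a_ky^2)\leq\cY_k\leq2(\beta y'^2+a_ky^2),\qquad
\cD_k\geq\tfrac12y'^2+\eta a_ky^2\geq\kappa\cY_k .
\end{equation}
Young's inequality turns \eqref{id} into $\cY_k'+\frac12\cD_k\leq Cg_k^2$. Integrate in time, multiply by $\lambda_k^{j-1}$ and sum over $k$. This shows that the Fourier series converges in the stated spaces, and Gronwall's lemma gives \eqref{linest}.
\end{proof}

By a solution of \eqref{eq} we mean a function $\phi$, continuous in time with values in $H^2$, which solves \eqref{lin} with $g=\cN(\phi)$. Taking the mean in \eqref{eq}, we find that
\begin{equation}\label{mean}
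\av{\phi}+\beta\av{\phi_t}\ \text{ is constant},\qquad
\av{\phi_t(t)}=\av{\phi_t(0)}e^{-t/\beta},
\end{equation}
with $\av{\phi_t}=0$ if $\beta=0$. So $[\phi]$ remains in the set
\[
\YY^\beta=\{(u,w)\in\HH_0:\ |\av u+\sqrt\beta\av w|\leq M,\ |\av w|\leq\sqrt\beta M'\}
\]
if $\phi$ starts there. Note that $\YY^\beta$ contains $J_\beta\mathcal{X}_0^{M,M'}$.

\begin{lemma}\label{diss}
A solution of \eqref{eq} starting from $z\in\YY^\beta$ satisfies, as long as it exists,
\[
|[\phi](t)|_0^2\leq\cQ(|z|_0)e^{-\kappa t}+C .
\]
\end{lemma}

\begin{proof}
By \eqref{mean}, the mean $m(t)=\av{\phi(t)}$ satisfies $|m|+|m'|\leq C$. For $k\geq1$, identity \eqref{id} holds with $g_k=-\lambda_k(f(\phi),e_k)$. Let $\cY$ and $\cD$ be the sums of $\cY_k/\lambda_k$ and $\cD_k/\lambda_k$ over $k\geq1$. Let $F(s)=\frac14(s^2+1-\epsilon)^2$, so that $F\geq0$ and $F'=f$. Summation gives
\[
\frac{d}{dt}\Big(\cY+\int_QF(\phi)\,dx\Big)+\cD+\int_Qf(\phi)(\eta\phi-\eta m-m')\,dx=0 .
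\]
The chain rule for $\int_QF(\phi)\,dx$ is justified by Fourier truncation, since $\phi$ is continuous in $H^2$ and $\phi_t$ is locally square integrable in $H^{-1}$. Comparing quartic terms, we see that $f(s)(\eta s-\eta m-m')\geq\eta F(s)-C$ for all $s\in\mathbb{R}$. Therefore $\mathcal{E}=\cY+\int_QF(\phi)\,dx$ satisfies $\mathcal{E}'+\kappa\mathcal{E}\leq C$. By \eqref{equiv}, $\mathcal{E}(0)\leq\cQ(|z|_0)$ and $|[\phi]|_0^2\leq C\mathcal{E}+C$, and the claim follows.
\end{proof}

\section{The dissipative dynamical system}\label{dyn}

\subsection{Well-posedness}\label{wp}

Let $z\in\YY^\beta$. By \eqref{N} and Lemma~\ref{linear} with $j=0$, the contraction principle in $C([0,\tau];H^2)$ gives a unique solution of \eqref{eq} starting from $z$, with $\tau>0$ depending only on a bound for $|z|_0$. By Lemma~\ref{diss} the solution is global. It is the energy solution of \cite{GW1,GW2}. We set $\hS_\beta(t)z=[\phi](t)$, so that
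\[
\hS_\beta(t+s)=\hS_\beta(t)\hS_\beta(s),\qquad \hS_\beta(t)J_\beta=J_\beta S_\beta(t).
\]

The difference $\psi$ of two solutions starting from $z,z'\in\YY^\beta$, with $|z|_0,|z'|_0\leq R$, solves \eqref{lin} with
\begin{equation}\label{gdiff}
\|g\|_0\leq\cQ(R)\|\psi\|_2 ,
\end{equation}
by \eqref{N} and Lemma~\ref{diss}. Hence \eqref{linest} and Gronwall's lemma yield
\begin{equation}\label{lip}
|\hS_\beta(t)z-\hS_\beta(t)z'|_0\leq Ce^{\cQ(R)t}|z-z'|_0 .
\end{equation}

\subsection{Absorbing sets}

\begin{lemma}\label{absorb}
For each $j\geq0$ there are $R_j>0$ and a function $t_j(R)$, independent of $\beta$, such that every $z\in\YY^\beta\cap\HH_j$ with $|z|_j\leq R$ satisfies
\[
|\hS_\beta(t)z|_j\leq\cQ(R)\quad(t\geq0),\qquad
|\hS_\beta(t)z|_j\leq R_j\quad(t\geq t_j(R)).
\]
\end{lemma}

\begin{proof}
The case $j=0$ is Lemma~\ref{diss}. Assume the claim for $j-1$. By \eqref{N}, $\|\cN(\phi)\|_{j-1}\leq\cQ(|[\phi]|_{j-1})$. This is at most $\cQ(R)$ for all $t$, and at most $\cQ(R_{j-1})$ for $t\geq t_{j-1}(R)$. Now apply \eqref{linest} with $g=\cN(\phi)$.
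\end{proof}

We shall work in the sets
\[
\cB(R)=\{(u,w)\in\HH_6:\ |(u,w)|_6\leq R,\ |\av u|\leq M,\ \av w=0\},\qquad \cB=\cB(R_6).
\]
They do not depend on $\beta$, lie in every $\YY^\beta$, and are convex and compact in $\HH_0$. By Lemma~\ref{absorb} and \eqref{mean},
\begin{equation}\label{enter}
\hS_\beta(t)\cB(R)\subset\cB,\qquad t\geq t_6(R).
\end{equation}

\subsection{Attracting sets}

\begin{lemma}\label{attract}
For each $R>0$ there is $R'>0$, independent of $\beta$, such that every $z\in\YY^\beta$ with $|z|_0\leq R$ satisfies
\[
\dist_{\HH_0}(\hS_\beta(t)z,\cB(R'))\leq\cQ(R)e^{-\kappa t},\qquad t\geq0 .
\]
\end{lemma}

\begin{proof}
Let $\phi$ start from $z$, and let $c\in[-M,M]$ be the constant value of $\av\phi+\beta\av{\phi_t}$. Put $\xi_0=\phi-\av\phi+c$. For $j=1,\dots,6$, let $\xi_j$ solve \eqref{lin} with $g=\cN(\xi_{j-1})$, starting from $(c,0)$. Since $\av{\cN(u)}=\av u$, every $\xi_j$ has constant mean $c$. By Lemma~\ref{diss} and \eqref{mean},
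\[
\|\xi_0\|_2\leq\cQ(R),\qquad \|\phi-\xi_0\|_2\leq\beta_0M'e^{-t/\beta_0}.
\]
We claim that, for $j=1,\dots,6$,
\[
|[\xi_j]|_j\leq\cQ(R),\qquad |[\phi-\xi_j]|_0\leq\cQ(R)e^{-\kappa t}.
\]
Both bounds follow by induction from \eqref{N} and \eqref{linest}, with a smaller $\kappa$ at each step. For the first, use $\|\cN(\xi_{j-1})\|_{j-1}\leq\cQ(\|\xi_{j-1}\|_{j+1})$. For the second, note that $\phi-\xi_j$ solves \eqref{lin} with $g=\cN(\phi)-\cN(\xi_{j-1})$, and $\|g\|_{-1}\leq\cQ(R)\|\phi-\xi_{j-1}\|_2$. The case $j=6$ proves the lemma.
\end{proof}

\section{Robust exponential attractors}\label{rob}

\subsection{Smoothing property}

\begin{lemma}\label{cover}
There are $T\geq\max\{1,t_6(R_6)\}$ and $N\in\mathbb{N}$, independent of $\beta$, with the following property. For $z\in\cB$ and $r>0$, the set
\[
\hS_\beta(T)\{z'\in\cB:\ |z'-z|_0\leq r\}
\]
is covered by at most $N$ closed $\HH_0$-balls of radius $r/32$ centered in that set.
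\end{lemma}

\begin{proof}
Split the difference of the solutions starting from $z'$ and $z$ as $\psi^d+\psi^c$, where $\psi^d$ solves \eqref{lin} with $g=0$ and starts from $z'-z$. Then $\psi^c$ starts from $0$, and its forcing term is bounded by \eqref{gdiff} and \eqref{lip}. Lemma~\ref{linear}, with $j=0$ and $j=1$ respectively, gives
\[
|[\psi^d](t)|_0\leq Ce^{-\kappa t}r,\qquad |[\psi^c](t)|_1\leq Ce^{Ct}r .
\]
Fix $T\geq\max\{1,t_6(R_6)\}$ so large that the first bound is at most $r/128$ at $t=T$. By compactness, the $\HH_1$-ball of radius $Ce^{CT}$ is covered by finitely many, say $N$, $\HH_0$-balls of radius $1/128$. After scaling, our set is covered by $N$ balls of radius $r/64$. Moving the centers into the set at most doubles the radius.
\end{proof}

This $T$ is fixed from now on.

\subsection{Boundary layer and H\"older continuity with respect to $\beta$}

\begin{lemma}\label{holder}
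Let $z\in\cB$, and let $\phi^\beta$ be the solution of \eqref{eq} starting from $z$. For $t\geq1$,
\begin{equation}\label{time}
\|\phi^\beta_t(t)\|_2+\sqrt\beta\,\|\phi^\beta_{tt}(t)\|_{-1}\leq C,
\end{equation}
where the second term is omitted if $\beta=0$. For $t\in[1,2T]$ and $0\leq b<\beta\leq\beta_0$,
\begin{equation}\label{param}
|\hS_\beta(t)z-\hS_b(t)z|_0\leq C(\beta-b)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Write $z=(u,w)$, so that $\|w\|_5\leq C$. Define
\[
\ell_\beta(t)=\sqrt\beta\,(1-e^{-t/\beta}),\quad \ell_0=0,\qquad
\chi^\beta=\phi^\beta-\ell_\beta w,\qquad \Phi^\beta=\cN(\phi^\beta)-A\phi^\beta .
\]
Since $\beta\ell_\beta''+\ell_\beta'=0$, the function $\chi^\beta$ starts from $(u,0)$ and solves
\begin{equation}\label{chi}
\beta\chi^\beta_{tt}+\chi^\beta_t=\Phi^\beta .
\end{equation}
Lemma~\ref{absorb} gives $\|\phi^\beta\|_8+\sqrt\beta\,\|\phi^\beta_t\|_5\leq C$. Hence $\|\Phi^\beta\|_2\leq C$, which proves \eqref{time} for $\beta=0$. For $\beta>0$ we also have $\|\Phi^\beta_t\|_{-1}\leq C\|\phi_t^\beta\|_5\leq C\beta^{-1/2}$, and
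\[
\chi^\beta_t(t)=\int_0^t\beta^{-1}e^{-s/\beta}\,\Phi^\beta(t-s)\,ds .
\]
This formula and its time derivative show that
\begin{equation}\label{chiest}
\|\chi^\beta_t\|_2\leq C,\qquad
\|\chi^\beta_{tt}\|_{-1}\leq C\big(\beta^{-1}e^{-t/\beta}+\beta^{-1/2}\big).
\end{equation}
For $t\geq1$, the product of $e^{-t/\beta}$ with any fixed power of $\beta$ is bounded. Thus \eqref{time} follows from \eqref{chiest} and $\phi^\beta=\chi^\beta+\ell_\beta w$.

\textbf{Step 2.} Put $\delta=(\beta-b)^{1/2}$. With $x=t/\beta$,
\[
|\partial_\beta\ell_\beta|=\beta^{-1/2}\big|\tfrac12(1-e^{-x})-xe^{-x}\big|\leq\tfrac12\beta^{-1/2},
\]
so $|\ell_\beta-\ell_b|\leq\sqrt\beta-\sqrt b\leq\delta$. By \eqref{chi}, the difference $\psi=\chi^\beta-\chi^b$ starts from $0$ and solves
\[
b\psi_{tt}+\psi_t+A\psi=\cN(\phi^\beta)-\cN(\phi^b)-(\ell_\beta-\ell_b)Aw-(\beta-b)\chi^\beta_{tt}.
\]
The $H^{-1}$ norm of the right side is at most $C\|\psi\|_2+C\delta+\delta^2\|\chi^\beta_{tt}\|_{-1}$. By \eqref{chiest},
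\[
\delta^4\int_0^{2T}\|\chi^\beta_{tt}\|_{-1}^2\,dt\leq C\delta^4/\beta\leq C\delta^2 .
\]
Lemma~\ref{linear}, with parameter $b$, and Gronwall's lemma now give
\[
\|\psi\|_2+\sqrt b\,\|\psi_t\|_{-1}\leq C\delta\quad\text{on }[0,2T].
\]
The two components of $\hS_\beta(t)z-\hS_b(t)z$ are
\[
\psi+(\ell_\beta-\ell_b)w
\quad\text{and}\quad
\sqrt b\,\psi_t+(\sqrt\beta-\sqrt b)\chi^\beta_t+(e^{-t/\beta}-e^{-t/b})w,
\]
where $e^{-t/b}$ means $0$ if $b=0$. For $t\geq1$ we have $|\partial_\beta e^{-t/\beta}|=x^2e^{-x}/t\leq1$. So every term is $O(\delta)$ in the required norm, which proves \eqref{param}.
\end{proof}

\subsection{Discrete exponential attractors}

The next result does not involve the equation.

\begin{proposition}\label{abstract}
Let $\cB$ be a nonempty compact convex subset of a Banach space with norm $|\cdot|$. Let $\Sigma_\beta:\cB\to\cB$, $\beta\in[0,\beta_0]$, be maps for which there are $L>0$ and $N\in\mathbb{N}$ such that, for all $\beta,\beta'\in[0,\beta_0]$, $z\in\cB$ and $r>0$:

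(a) $|\Sigma_\beta z-\Sigma_{\beta'}z|\leq L|\beta-\beta'|^{1/2}$;

(b) the set $\Sigma_\beta\{z'\in\cB:|z'-z|\leq r\}$ is covered by at most $N$ closed balls of radius $r/32$ centered in that set.

\noindent
Put $r_0=\max\{\operatorname{diam}\cB,\,8L\sqrt{\beta_0}\}$. Then there are nonempty compact sets $\cK_\beta\subset\cB$ such that
\begin{gather*}
\Sigma_\beta\cK_\beta\subset\cK_\beta,\qquad
\dist(\Sigma_\beta^i\cB,\cK_\beta)\leq5r_04^{-i}\quad(i\geq0),\\
\dim\cK_\beta\leq\log_4(2N+2),\qquad
\dist^{\rm sym}(\cK_\beta,\cK_{\beta'})\leq36r_0\big(|\beta-\beta'|/\beta_0\big)^{1/2}.
\end{gather*}
\end{proposition}

\begin{proof}
Write $d=\dist^{\rm sym}$ and $\cO(V,r)=\{z\in\cB:\dist(z,V)\leq r\}$. Put $r_i=4^{-i}r_0$ and $h_i=16^{-i}\beta_0$, so that $L\sqrt{h_i}\leq r_i/8$. We construct nonempty finite sets $V_i(\beta)\subset\cB$ satisfying
\begin{gather}
\#V_i(\beta)\leq(2N+2)^i,\label{V1}\\
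d(V_i(\beta),V_i(\beta'))\leq r_i|\beta-\beta'|/h_i,\label{V2}\\
\Sigma_\beta\,\cO(V_i(\beta),4r_i)\subset\cO(V_i(\beta),r_i).\label{V3}
\end{gather}
For $V_0(\beta)$ take one point of $\cB$, the same for all $\beta$. Suppose that $V_i$ has been constructed, and call the multiples of $h_i$ in $[0,\beta_0]$ \emph{nodes}.

\textbf{Step 1. Refinement at the nodes.}
For a node $b$, apply (b) to $\Sigma_b$ with $r=4r_i$ at each point of $V_i(b)$. Let $W(b)$ consist of $V_i(b)$ and all the centers obtained. Then $\#W(b)\leq(N+1)\#V_i(b)$, and
\begin{equation}\label{W}
W(b)\subset\cO(V_i(b),r_i),\qquad
\Sigma_b\,\cO(V_i(b),4r_i)\subset\cO(W(b),r_i/8),
\end{equation}
where the first inclusion comes from \eqref{V3}.

\textbf{Step 2. Interpolation.}
Let $b,b'$ be adjacent nodes, in either order. By \eqref{W} and \eqref{V2}, for each $y\in W(b')$ we can choose $p(y)\in V_i(b)$ with $|y-p(y)|\leq2r_i$. For $\beta$ between $b$ and the midpoint $(b+b')/2$, define
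\[
V_{i+1}(\beta)=W(b)\cup\{(1-s)p(y)+sy:\ y\in W(b')\},\qquad s=2|\beta-b|/h_i .
\]
This set lies in $\cB$ by convexity. It equals $W(b)$ at the node and $W(b)\cup W(b')$ at the midpoint, so the definitions on adjacent half-intervals agree. It has at most $(2N+2)^{i+1}$ points, and these move with speed at most $4r_i/h_i=r_{i+1}/h_{i+1}$ as $\beta$ varies. This proves \eqref{V1} and \eqref{V2} for $i+1$. Moreover,
\begin{equation}\label{near}
V_i(b)\subset W(b)\subset V_{i+1}(\beta)\subset\cO(V_i(b),2r_i).
\end{equation}
By (a), \eqref{W} and \eqref{near},
\begin{equation}\label{key}
\Sigma_\beta\,\cO(V_i(b),4r_i)\subset\cO\big(W(b),\tfrac18r_i+L\sqrt{h_i}\big)\subset\cO(V_{i+1}(\beta),r_{i+1}).
\end{equation}
Since $4r_{i+1}=r_i$, \eqref{near} shows that $\cO(V_{i+1}(\beta),4r_{i+1})\subset\cO(V_i(b),4r_i)$. So \eqref{key} gives \eqref{V3} for $i+1$, and the construction is complete.

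By \eqref{V2}, the set $\cO(V_i(b),4r_i)$ also contains $\cO(V_i(\beta),r_i)$. Starting from $\cB=\cO(V_0(\beta),r_0)$ and iterating \eqref{key}, we obtain
\begin{equation}\label{iter}
\Sigma_\beta^i\cB\subset\cO(V_i(\beta),r_i),\qquad i\geq0 .
\end{equation}

\textbf{Step 3. Passage to the limit.}
By \eqref{near} and \eqref{V2}, $d(V_{i+1}(\beta),V_i(\beta))\leq3r_i$. The nonempty compact subsets of $\cB$ form a complete space under $d$. Hence $V_i(\beta)$ converges to a nonempty compact set $\cK_\beta\subset\cB$, and
\begin{equation}\label{limit}
d(\cK_\beta,V_i(\beta))\leq4r_i .
\end{equation}
By \eqref{limit} and \eqref{V3},
\[
\Sigma_\beta\cK_\beta\subset\cO(V_i(\beta),r_i)\subset\cO(\cK_\beta,5r_i)
\]
for every $i$, so $\Sigma_\beta\cK_\beta\subset\cK_\beta$. The attraction estimate follows from \eqref{iter} and \eqref{limit}, and the dimension bound from \eqref{V1} and \eqref{limit}. Finally, for $\beta\neq\beta'$ choose $i$ with $h_{i+1}<|\beta-\beta'|\leq h_i$. Then \eqref{V2} and \eqref{limit} give
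\[
d(\cK_\beta,\cK_{\beta'})\leq9r_i=36r_0(h_{i+1}/\beta_0)^{1/2}\leq36r_0\big(|\beta-\beta'|/\beta_0\big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{enter} and Lemmas~\ref{cover} and~\ref{holder}, Proposition~\ref{abstract} applies to $\Sigma_\beta=\hS_\beta(T)$ on $\cB\subset\HH_0$. Define
\[
\hM_\beta=\bigcup_{t\in[T,2T]}\hS_\beta(t)\cK_\beta\subset\cB,\qquad
\cM_\beta=J_\beta^{-1}\hM_\beta .
\]
This makes sense for $\beta=0$ too, since $\hM_0\subset H^2\times\{0\}$. The conditions on the means in $\cB$ show that $\cM_\beta\subset\mathcal{X}_0^{M,M'}$. As $J_\beta$ is an isometry that intertwines the semigroups, it suffices to check compactness, invariance, (P2) and (P3) for $\hM_\beta$ in $\HH_0$.

\textbf{Step 1. Properties (P1) and (P3).}
Any $t\geq T$ can be written as $t=\tau+iT$ with $\tau\in[T,2T)$ and an integer $i\geq0$. Then
\[
\hS_\beta(t)\cK_\beta=\hS_\beta(\tau)\Sigma_\beta^i\cK_\beta\subset\hM_\beta ,
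\]
so $\hM_\beta$ is positively invariant. For $(u,v)\in\cM_\beta$, the bound on $\|u\|_5$ follows from $\hM_\beta\subset\cB$, and the bound on $\|v\|_2$ from \eqref{time}. By \eqref{lip} and \eqref{time}, the map $(t,z)\mapsto\hS_\beta(t)z$ is Lipschitz on $[T,2T]\times\cB$. Thus $\hM_\beta$ is compact and has dimension at most $1+\log_4(2N+2)$.

\textbf{Step 2. Property (P2).}
With $t=\tau+iT$ as above, \eqref{lip} and Proposition~\ref{abstract} give $\dist(\hS_\beta(t)\cB,\hM_\beta)\leq C4^{-i}$. Let $z\in\YY^\beta$ with $|z|_0\leq R$, and take $R'$ from Lemma~\ref{attract}. By \eqref{enter} and Lemma~\ref{diss},
\[
\dist(\hS_\beta(t)\cB(R'),\hM_\beta)\leq\cQ(R)e^{-\kappa t},\qquad t\geq0 .
\]
Given $\theta\in(0,1)$ and $t\geq0$, Lemma~\ref{attract} provides $z'\in\cB(R')$ at distance at most $\cQ(R)e^{-\kappa(1-\theta)t}$ from $\hS_\beta((1-\theta)t)z$. Apply $\hS_\beta(\theta t)$ to both points and use \eqref{lip}:
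\[
\dist(\hS_\beta(t)z,\hM_\beta)\leq\cQ(R)\big(e^{\cQ(R)\theta t-\kappa(1-\theta)t}+e^{-\kappa\theta t}\big).
\]
Both terms decay exponentially if $\theta$ is small enough, depending on $R$ but not on $\beta$.

\textbf{Step 3. Property (P4).}
Let $\delta=(\beta_1-\beta_2)^{1/2}$. Each point of either of the sets $\cK_{\beta_1}$, $\cK_{\beta_2}$ lies within $C\delta$ of a point of the other. For such a pair $z_1\in\cK_{\beta_1}$, $z_2\in\cK_{\beta_2}$ and for $t\in[T,2T]$, estimates \eqref{lip} and \eqref{param} give
\[
|\hS_{\beta_1}(t)z_1-\hS_{\beta_2}(t)z_2|_0\leq C\delta .
\]
Hence $\dist^{\rm sym}_{\HH_0}(\hM_{\beta_1},\hM_{\beta_2})\leq C\delta$. It remains to undo the scaling. For $x_1\in\cM_{\beta_1}$ and $x_2=(u_2,v_2)\in\cM_{\beta_2}$,
\[
\|x_1-x_2\|_{\XX_0^{\beta_1}}\leq|J_{\beta_1}x_1-J_{\beta_2}x_2|_0+\big(\sqrt{\beta_1}-\sqrt{\beta_2}\big)\|v_2\|_{-1},
\]
and the last term is at most $C\delta$ by (P1). This proves (P4) and the theorem. \qed

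\end{document}
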